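\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{Full covering in the HOD dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note shows that above a strongly compact cardinal, the first alternative of
Woodin's HOD dichotomy \cite{Woodin} yields the full conclusion of Jensen's
covering lemma. As usual, \(\HOD\) is the inner model of hereditarily ordinal
definable sets and \(P_\lambda(\theta)\) is the set of all subsets of \(\theta\)
of size less than \(\lambda\). We say that \(\HOD\) has the
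\emph{\(\lambda\)-cover property} if \(P_\lambda(\theta)\cap\HOD\) is cofinal in
\((P_\lambda(\theta),\subseteq)\) for every ordinal \(\theta\). The notion of
\(\omega\)-strong measurability is recalled in Section~\ref{sec:proof}.

\begin{thm}\label{thm:main}
If \(\kappa\) is strongly compact, then exactly one of the following holds:
\begin{enumerate}[(1)]
\item \(\HOD\) has the \(\lambda\)-cover property for every cardinal
\(\lambda\geq\kappa\).
\item Every sufficiently large regular cardinal is \(\omega\)-strongly
measurable in \(\HOD\).
\end{enumerate}
\end{thm}

In case (1), then, every set of ordinals of size at least \(\kappa\) is
contained in an ordinal definable set of the same size. Goldberg \cite{Note}
proved the theorem with (1) restricted to strong limit cardinals \(\lambda\).
The range \(\lambda\geq\kappa\) is optimal. Indeed, by \cite{GOP} it is
consistent that (2) fails while the least supercompact cardinal \(\kappa\)
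contains a club of \(\HOD\)-regular cardinals. The points of countable
cofinality in this club refute the \(\lambda\)-cover property for every
uncountable \(\lambda<\kappa\).

We obtain a stronger conclusion from a weaker hypothesis. An uncountable
cardinal \(\kappa\) is \emph{\(\omega_1\)-strongly compact} if each
\(\kappa\)-complete filter is contained in a countably complete ultrafilter.

\begin{thm}\label{thm:strong}
If \(\kappa\) is \(\omega_1\)-strongly compact, then exactly one of the
following holds:
\begin{enumerate}[(1)]
\item For every regular \(\lambda\geq\kappa\) and every ordinal
\(\theta\geq\lambda\), the set \(P_\lambda(\theta)\cap\HOD\) is stationary in
\(P_\lambda(\theta)\).
\item Every sufficiently large regular cardinal is \(\omega\)-strongly
measurable in \(\HOD\).
\end{enumerate}
\end{thm}

Here (1) gives \emph{strong covering} in the sense of Shelah \cite{Shelah}: the
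ordinal definable cover can be taken to be an elementary substructure of any
given structure on \(\theta\) in a countable language, definable or not.

For the cover property alone, stationary reflection is enough. Write
\(S^\delta_\omega=\{\xi<\delta:\cf(\xi)=\omega\}\), and say that \(S\)
\emph{reflects at} \(\eta\) if \(\cf(\eta)>\omega\) and \(S\cap\eta\) is
stationary in \(\eta\). For an uncountable regular cardinal \(\mu\), let
\(\Refl(\mu)\) be the statement that for each regular \(\delta\geq\mu\), any
countably many stationary subsets of \(S^\delta_\omega\) reflect at a common
\(\eta<\delta\) with \(\cf(\eta)<\mu\).

\begin{thm}\label{thm:refl}
If \(\Refl(\mu)\) holds, then exactly one of the following holds:
\begin{enumerate}[(1)]
\item \(\HOD\) has the \(\lambda\)-cover property for every cardinal
\(\lambda\geq\mu\).
\item Every sufficiently large regular cardinal is \(\omega\)-strongly
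measurable in \(\HOD\).
\end{enumerate}
\end{thm}

Martin's Maximum implies \(\Refl(\omega_2)\) by Foreman--Magidor--Shelah
\cite{FMS}, so under this axiom the first alternative is exactly Jensen's
covering property.

\begin{cor}
Assume Martin's Maximum. Then either every uncountable set of ordinals is
contained in a set in \(\HOD\) of the same cardinality, or every sufficiently
large regular cardinal is \(\omega\)-strongly measurable in \(\HOD\).
\end{cor}

The closest earlier results are in Goldberg's sequel \cite[\S2.2]{Goldberg} to
\cite{Note}. Suppose that (2) fails. For \(\omega_1\)-strongly compact
\(\kappa\), he shows that countable sets of ordinals have covers in \(\HOD\) of
size less than \(\kappa\), and that every singular \(\lambda>\kappa\) is
singular in \(\HOD\) with \(\lambda^{+\HOD}=\lambda^+\). For strongly compact
\(\kappa\), he also covers sets of any size \(\lambda\geq\kappa\), but the bound
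on the cover comes from Vop\v{e}nka's forcing for an ultrafilter and exceeds
\(2^\lambda\). Woodin \cite{Woodin} obtains much more from a
\(\HOD\)-supercompact cardinal, whose supercompactness measures restrict to
\(\HOD\). That method is not available here, since Cheng--Friedman--Hamkins
\cite{CFH} showed that a supercompact cardinal can fail to be weakly compact in
\(\HOD\).

Our induction follows the outline of Magidor's covering theorem
\cite[Theorem 2.33]{AM}, which passes from countable sets to arbitrary sets for
inner models that satisfy GCH and have the correct cofinalities.
Benhamou--Cummings--Goldberg--Hayut--Poveda \cite{BCGHP} recently showed that
its arithmetic hypothesis cannot be dropped in general, and that covering over
\(\HOD\) cannot first fail at a strong limit singular cardinal of uncountable
cofinality. Shelah's strong covering theorems \cite{Shelah} assume that certain
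successor cardinals are computed correctly or that the inner model has square
sequences. Our difficulty is that a singular cardinal of \(\HOD\) may be
collapsed in \(V\) together with its successor, so that counting arguments at
that cardinal break down. We replace them with Lemma~\ref{lma:germ}, which shows
that certain functions are ordinal definable modulo bounded sets.

\section{The proof}\label{sec:proof}
An uncountable regular cardinal \(\delta\) is \emph{\(\omega\)-strongly
measurable in \(\HOD\)} if there is a \(\HOD\)-cardinal \(\gamma\) with
\((2^\gamma)^\HOD<\delta\) such that \(\HOD\) contains no partition
\(\langle S_\alpha:\alpha<\gamma\rangle\) of \(S^\delta_\omega\) into stationary
sets. Such a cardinal is measurable in \(\HOD\) \cite[Lemma 3.37]{Woodin}. The
\emph{\(\HOD\) hypothesis} is the negation of alternative (2) of our theorems.

We write \(N\) for \(\HOD\) and \(\theta^*\) for the least \(N\)-cardinal above
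\(\theta\). Cardinality, cofinality and stationarity refer to \(V\) unless \(N\)
is mentioned. If \(\mu\) is a cardinal and \(a\in N\), then \(|a|<\mu\) if and
only if \(|a|^N<\mu\). Whenever we choose an element of \(N\) with a property
definable in \(V\) from ordinals, we take the least one in the canonical
wellorder. An ordinal-indexed sequence of such choices, made by a uniform rule,
therefore belongs to \(N\).

For functions on a set of ordinals with no largest element, \(\leq^*\), \(=^*\)
and \(\subseteq^*\) mean that the relation holds pointwise on a final segment of
the domain. The \emph{germ} of a member of a product of ordinals is its
\(=^*\)-class in that product. We use Fodor's lemma for arbitrary ordinals
\(\nu\) of uncountable cofinality, in the following form: a regressive function
on a stationary subset of \(\nu\) is bounded below \(\nu\) on a stationary set.

We begin with a diagonal version of the standard argument for stationary
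reflection (compare \cite{BM}).

\begin{lma}\label{lma:reflection}
Suppose \(\kappa\) is \(\omega_1\)-strongly compact and \(\mu,\rho\) are regular
cardinals with \(\kappa\leq\mu\leq\rho\). For \(l<\rho\), let \(\mathcal T_l\)
be a countable family of stationary subsets of \(S^\rho_\omega\). Then there is
\(k<\rho\) with \(\omega<\cf(k)<\mu\) such that for cofinally many \(l<k\),
every member of \(\mathcal T_l\) reflects at \(k\). In particular,
\(\Refl(\mu)\) holds.
\end{lma}
\begin{proof}
The sets \(\{\sigma\in P_\mu(\rho):\tau\subseteq\sigma\}\), for
\(\tau\in P_\mu(\rho)\), generate a \(\mu\)-complete filter. Extend it to a
countably complete ultrafilter, let \(j:V\to M\) be the ultrapower embedding,
and let \(k=\sup j[\rho]\). The identity function represents a superset of
\(j[\rho]\) of \(M\)-cardinality less than \(j(\mu)\). So
\(\omega<\cf^M(k)<j(\mu)\), and hence \(k<j(\rho)\).

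Since \(j\) is continuous at ordinals of countable cofinality, \(j[T]\) is
stationary in \(k\) whenever \(T\subseteq S^\rho_\omega\) is stationary. Also
\(j(\mathcal T_l)=\{j(T):T\in\mathcal T_l\}\). Thus in \(M\), every member of
\(j(\vec{\mathcal T})_{j(l)}\) reflects at \(k\), for all \(l<\rho\). The lemma
follows by elementarity.
\end{proof}

From now until the end of the proof of Proposition~\ref{prp:cover}, we assume
the \(\HOD\) hypothesis and fix a regular cardinal \(\mu\) such that
\(\Refl(\mu)\) holds. Note that \(\mu\geq\omega_2\). Note also that the
conclusion of \(\Refl(\mu)\) holds for every ordinal \(\delta\) with
\(\cf(\delta)\geq\mu\), as one sees by pulling back along a continuous
increasing cofinal map from \(\cf(\delta)\) to \(\delta\).

\begin{prp}\label{prp:countable}
Suppose \(\delta\geq\mu\) is regular in \(N\). Then \(\cf(\delta)=|\delta|\).
Moreover, there is a sequence
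\(\langle\sigma^\delta_\xi:\xi\in S^\delta_\omega\rangle\in N\) of elements of
\(P_\mu(\delta)\) with the following properties.
\begin{enumerate}[(a)]
\item For each \(\alpha<\delta\), the set
\(E^\delta_\alpha=\{\xi\in S^\delta_\omega:\alpha\in\sigma^\delta_\xi\}\) is
stationary in \(\delta\).
\item For \(\eta<\delta\), put
\(R^\delta_\eta=\{\alpha<\delta:E^\delta_\alpha\text{ reflects at }\eta\}\) if
\(\omega<\cf(\eta)<\mu\), and \(R^\delta_\eta=\emptyset\) otherwise. Then
\(\langle R^\delta_\eta:\eta<\delta\rangle\in N\), each \(R^\delta_\eta\) has
size less than \(\mu\), and every countable subset of \(\delta\) is contained in
some \(R^\delta_\eta\).
\end{enumerate}
\end{prp}
\begin{proof}
We first show that every countable set \(x\) of ordinals has a cover in \(N\) of
size less than \(\mu\). Take a cardinal \(\gamma\) with \(x\subseteq\gamma\). By
the \(\HOD\) hypothesis, there are a regular \(\rho\geq\mu\) and a partition
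\(\langle S_\alpha:\alpha<\gamma\rangle\in N\) of \(S^\rho_\omega\) into
stationary sets. The sets \(S_\alpha\) for \(\alpha\in x\) reflect at a common
\(\eta\) with \(\cf(\eta)<\mu\). The set of all \(\alpha\) such that
\(S_\alpha\) reflects at \(\eta\) is ordinal definable and contains \(x\). It
has size at most \(\cf(\eta)\), because these disjoint sets \(S_\alpha\) all
meet a fixed club in \(\eta\) of that size.

It follows that \(\cf(\delta)>\omega\), and that there is a sequence
\(\langle c_\xi:\xi\in S^\delta_\omega\rangle\in N\) with \(c_\xi\) cofinal in
\(\xi\) and \(|c_\xi|<\mu\). For each \(\epsilon<\delta\), Fodor's lemma applied
to \(\xi\mapsto\min(c_\xi\setminus\epsilon)\) gives a least
\(\epsilon'<\delta\) such that \(c_\xi\) meets \([\epsilon,\epsilon')\) for
stationarily many \(\xi\in S^\delta_\omega\). Let \(\epsilon_0=0\) and
\(\epsilon_{\alpha+1}=(\epsilon_\alpha)'\), and take suprema at limits. This
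recursion is ordinal definable and \(\delta\) is regular in \(N\), so
\(\epsilon_\alpha<\delta\) for all \(\alpha<\delta\). Set
\[\sigma^\delta_\xi=\{\alpha<\delta:
c_\xi\cap[\epsilon_\alpha,\epsilon_{\alpha+1})\neq\emptyset\}.\]
Then \(|\sigma^\delta_\xi|\leq|c_\xi|<\mu\), and (a) holds.

If \(C\subseteq\delta\) is a club of size \(\cf(\delta)\), then (a) gives
\(\delta=\bigcup\{\sigma^\delta_\xi:\xi\in C\cap S^\delta_\omega\}\). As \(\mu\)
is regular, this implies first that \(\cf(\delta)\geq\mu\) and then that
\(|\delta|=\cf(\delta)\). Similarly, if \(\omega<\cf(\eta)<\mu\) and \(C\) is a
club in \(\eta\), then
\begin{equation}\label{eq:R}
R^\delta_\eta\subseteq
\bigcup\{\sigma^\delta_\xi:\xi\in C\cap S^\delta_\omega\},
\end{equation}
so \(|R^\delta_\eta|<\mu\). The sequence in (b) is ordinal definable, and its
covering property follows from (a) and \(\Refl(\mu)\).
\end{proof}

The proof above is essentially Goldberg's \cite[\S2.2]{Goldberg}, with
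reflection in place of an elementary embedding. The underlying use of stationary
partitions goes back to Solovay and Woodin; see also Usuba \cite{Usuba}. We
record the following consequence, for limit ordinals \(\theta\):
\begin{equation}\label{eq:cof}
\cf(\theta)<\mu\quad\text{if and only if}\quad\cf^N(\theta)<\mu.
\end{equation}

The next lemma is the main new ingredient. It is a theorem of ZFC.

\begin{lma}\label{lma:germ}
Suppose \(\nu\) is an ordinal of uncountable cofinality. Let
\(\langle\delta_i:i<\nu\rangle\) be a sequence of ordinals and
\(\langle f^i_\alpha:i\in S^\nu_\omega,\ \alpha<\delta_i\rangle\) a system of
functions \(f^i_\alpha:i\to\Ord\), both ordinal definable. Call
\(g\in\prod_{i<\nu}\delta_i\) \emph{coherent} if for every
\(i\in S^\nu_\omega\), the function \(g\res i\) is a \(\leq^*\)-least upper
bound of \(\{f^i_\alpha:\alpha<g(i)\}\) among all functions from \(i\) to
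\(\Ord\). Then the germ of every coherent function is ordinal definable.
\end{lma}
\begin{proof}
For coherent \(g\) and \(h\), let
\(L(g,h)=\{i\in S^\nu_\omega:g(i)\leq h(i)\}\). If \(i\in L(g,h)\), then
\(h\res i\) is an upper bound of \(\{f^i_\alpha:\alpha<g(i)\}\), so
\(g\res i\leq^*h\res i\). If \(L(g,h)\) is stationary, Fodor's lemma therefore
gives \(m<\nu\) such that \(g\leq h\) on \([m,i)\) for cofinally many
\(i<\nu\), and so \(g\leq^*h\).

One of \(L(g,h)\) and \(L(h,g)\) is stationary, so \(\leq^*\) linearly orders
the germs of coherent functions. If the germ of \(h\) is strictly below that of
\(g\), then \(L(g,h)\) is nonstationary, so \(h(i)<g(i)\) for all
\(i\in S^\nu_\omega\) in some club. Any countably many clubs have a common point
in \(S^\nu_\omega\), so there is no infinite descending sequence of these germs.
They therefore form an ordinal definable set with an ordinal definable
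wellorder, and each is definable from its position.
\end{proof}

Coherent functions arise as characteristic functions of elementary submodels, by
an argument familiar from pcf theory. A \emph{\(\mu\)-chain} is a continuous
increasing sequence \(\langle M_l:l<k\rangle\) of elementary submodels of
\((H_\chi,\in,N\cap H_\chi)\), for a sufficiently large regular \(\chi\), such
that \(\mu\in M_l\), \(|M_l|<\mu\), \(M_l\cap\mu\in\mu\) and
\(M_l\in M_{l+1}\). Every element of \(M_l\) of size less than \(\mu\) is a
subset of \(M_l\). A \emph{covering family} for \(\theta\) is a cofinal subset
of \(P_\mu(\theta)\) that belongs to \(N\).

\begin{lma}\label{lma:chain}
Suppose \(\theta>\mu\) is a singular cardinal of \(N\) with
\(\cf(\theta)>\omega\), and every \(\gamma<\theta\) has a covering family of
\(N\)-cardinality at most \(\gamma^*\). Let \(\nu=\cf^N(\theta)\), let
\(\vec\theta=\langle\theta_i:i<\nu\rangle\in N\) be a continuous increasing
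sequence of \(N\)-cardinals above \(\mu\) with supremum \(\theta\), and let
\(\delta_i=\theta_i^*\).

Let \(M\) be the union of a \(\mu\)-chain \(\langle M_l:l<k\rangle\) with
\(\vec\theta\in M_0\), \(k<\mu\) and \(\cf(k)>\omega\). If \(D=M\cap\nu\)
belongs to \(N\), then the germ of the function \(g\in\prod_{i\in D}\delta_i\)
given by \(g(i)=\sup(M\cap\delta_i)\) is ordinal definable.
\end{lma}
\begin{proof}
Each \(\delta_i\) has cofinality at least \(\mu\) by \eqref{eq:cof}, so \(g\)
does belong to the product. Likewise, for \(i\in S^\nu_\omega\) and
\(A\in P_\mu(\theta_i)\), the function \(h^i_A(j)=\sup(A\cap\delta_j)\) belongs
to \(\prod_{j<i}\delta_j\). In \(N\), any sequence
\(\langle h_\beta:\beta<\theta_i\rangle\) from \(\prod_{j<i}\delta_j\) has a
\(\leq^*\)-upper bound in this product, namely
\(j\mapsto\sup_{\beta<\theta_j}h_\beta(j)\). Working in \(N\), we can therefore
build a \(\leq^*\)-increasing sequence
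\(\langle f^i_\alpha:\alpha<\delta_i\rangle\) in the product that dominates
\(h^i_p\) for every \(p\) in a covering family for \(\theta_i\). It follows that
\begin{equation}\label{eq:dominate}
\text{for every }A\in P_\mu(\theta_i)\text{ there is }\alpha<\delta_i
\text{ with }h^i_A\leq^*f^i_\alpha.
\end{equation}
The whole system
\(\langle f^i_\alpha:i\in S^\nu_\omega,\ \alpha<\delta_i\rangle\) can be chosen
in \(N\), and hence by elementarity in \(N\cap M_0\).

Any countable \(x\subseteq D\) is contained in some \(M_l\). The closure of
\(M_l\cap\nu\) in \(\nu\) belongs to \(M_{l+1}\) and has size less than \(\mu\),
so it is contained in \(M\). Since \(\cf(\nu)>\omega\), it follows that
\(\sup x\in D\). As \(D\) has no largest element, its ordertype has uncountable
cofinality, and its increasing enumeration is continuous at ordinals of
countable cofinality. This enumeration is ordinal definable, so we may transfer
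Lemma~\ref{lma:germ} along it. It thus suffices to fix
\(i\in D\cap S^\nu_\omega\) with \(\sup(D\cap i)=i\) and show that, after
restricting all functions to \(D\cap i\), \(g\) is a \(\leq^*\)-least upper
bound of \(\{f^i_\alpha:\alpha<g(i)\}\).

If \(\alpha<g(i)\), take \(\beta\in M\cap\delta_i\) above \(\alpha\). Then
\(f^i_\alpha\leq^*f^i_\beta\), and \(f^i_\beta(j)\in M\cap\delta_j\) for all
\(j\in D\cap i\). So \(g\) is an upper bound.

Let \(h:D\cap i\to\Ord\) be any upper bound. For each \(l<k\), the set
\(A=M_l\cap\theta_i\) belongs to \(M\), so \eqref{eq:dominate} has a witness
\(\alpha\in M\), and then \(\alpha<g(i)\). Hence there is \(m_l<i\) such that
\[\sup(M_l\cap\delta_j)\leq h(j)\quad\text{for all }j\in D\cap[m_l,i).\]
We may take all the \(m_l\) from one countable cofinal subset of \(i\). Since
\(\cf(k)>\omega\), some value \(m\) occurs for cofinally many \(l<k\), and then
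\(g\leq h\) on \(D\cap[m,i)\).
\end{proof}

We can now prove the cover property, along with a bound on the number of covers
needed.

\begin{prp}\label{prp:cover}
Every ordinal \(\theta\) has a covering family of \(N\)-cardinality at most
\(\theta^*\). If \(\theta\geq\mu\) is regular in \(N\), it has one of
\(N\)-cardinality at most \(\theta\).
\end{prp}
\begin{proof}
We argue by induction. For \(\theta<\mu\) the family \(\{\theta\}\) works, and
covering families can be transferred along bijections in \(N\). So assume that
\(\theta\geq\mu\) is an \(N\)-cardinal. For \(\gamma<\theta\), let \(P_\gamma\)
be the least covering family for \(\gamma\) of \(N\)-cardinality at most
\(\gamma^*\), and let \(Q=\bigcup_{\gamma<\theta}P_\gamma\). Then \(Q\in N\) and
\(|Q|^N\leq\theta\), and every element of \(P_\mu(\theta)\) that is bounded in
\(\theta\) is contained in a member of \(Q\).

\medskip\noindent\emph{Case 1: \(\cf(\theta)\geq\mu\).}
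Then \(Q\) is a covering family. By \eqref{eq:cof}, this case includes all
\(N\)-regular \(\theta\).

\medskip\noindent\emph{Case 2: \(\cf(\theta)=\omega\).}
Enumerate \(Q\) in \(N\) as \(\langle q_\alpha:\alpha<\theta\rangle\). Each
\(A\in P_\mu(\theta)\) is contained in the union of countably many
\(q_\alpha\). By Proposition~\ref{prp:countable}(b), the sets
\(\bigcup\{q_\alpha:\alpha\in R^{\theta^*}_\eta\cap\theta\}\), for
\(\eta<\theta^*\), form a covering family.

\medskip\noindent\emph{Case 3: \(\omega<\cf(\theta)<\mu\).}
By \eqref{eq:cof}, \(\nu=\cf^N(\theta)\) is less than \(\mu\). We use a theorem
of Shelah \cite[Theorem 2.23]{AM}: if \(\theta\) is singular of uncountable
cofinality, then for some club \(C\subseteq\theta\) of cardinals,
\(\prod_{\gamma\in C}\gamma^+\) has true cofinality \(\theta^+\) modulo bounded
sets. Applying this in \(N\) and thinning out the club, we obtain
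\(\vec\theta\) and \(\langle\delta_i:i<\nu\rangle\) as in
Lemma~\ref{lma:chain}, together with a sequence
\(\langle u_\beta:\beta<\theta^*\rangle\in N\) that is \(\leq^*\)-cofinal in
\(N\cap\prod_{i<\nu}\delta_i\).

We claim that this sequence is \(\leq^*\)-cofinal in the full product. Fix
\(g_0\in\prod_{i<\nu}\delta_i\), and let \(M\) be the union of a \(\mu\)-chain
of length \(\omega_1\) with \(g_0,\vec\theta\in M_0\). Then \(\nu\subseteq M\).
So the function \(g(i)=\sup(M\cap\delta_i)\) lies above \(g_0\), and its germ is
ordinal definable by Lemma~\ref{lma:chain}. For limit \(i<\nu\), let \(b_i\) be
the least element of \(N\cap\prod_{j<i}\delta_j\), in the canonical wellorder,
such that \(g\res i\leq^*b_i\). There is such an element: \(g[i]\) is contained
in some \(p\in P_{\theta_i}\), and \(j\mapsto\sup(p\cap\delta_j)\) is one.
Define
\[u(j)=\min_{m<\nu}\ \sup\{b_i(j):i\text{ is a limit and }\max(j,m)<i<\nu\}.\]
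Since \(\nu<\mu\leq\cf(\delta_j)\), we have \(u(j)<\delta_j\). Changing \(g\) on
a bounded subset of \(\nu\) changes \(b_i\) for only boundedly many \(i\), and
so does not change \(u\). Hence \(u\) is definable from ordinals and the germ of
\(g\), and so \(u\in N\). By Fodor's lemma, there is \(m<\nu\) such that
\(g\leq b_i\) on \([m,i)\) for cofinally many \(i\). Thus \(g\leq u\) on
\([m,\nu)\), so \(g_0\leq^*u\leq^*u_\beta\) for some \(\beta\). This proves the
claim.

We finish as in the theorems of Silver and Magidor. In \(N\), enumerate each
\(P_{\theta_i}\) as \(\langle p^i_\alpha:\alpha<\delta_i\rangle\), and for
\(\beta<\theta^*\) enumerate \(\{p^i_\alpha:\alpha\leq u_\beta(i)\}\) as
\(\langle q^{\beta,i}_\gamma:\gamma<\theta_i\rangle\), allowing repetitions. For
\(\beta<\theta^*\) and \(r\in Q\), let
\[B(\beta,r)=\bigcup\{q^{\beta,i}_\gamma:i<\nu,\ \gamma\in r\cap\theta_i\}.\]
These sets have size less than \(\mu\), and they form a family in \(N\) of
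\(N\)-cardinality at most \(\theta^*\). Given \(A\in P_\mu(\theta)\), choose
\(g_0\) with \(A\cap\theta_i\subseteq p^i_{g_0(i)}\) for all \(i\), and then
\(\beta\) with \(g_0\leq^*u_\beta\). For all large \(i\), there is
\(\gamma_i<\theta_i\) with \(A\cap\theta_i\subseteq q^{\beta,i}_{\gamma_i}\). By
the continuity of \(\vec\theta\) and Fodor's lemma, there is a cofinal
\(S\subseteq\nu\) such that \(\{\gamma_i:i\in S\}\) is bounded in \(\theta\).
This set is contained in some \(r\in Q\), and then \(A\subseteq B(\beta,r)\).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:refl} and \ref{thm:main}]
Assume \(\Refl(\mu)\), and suppose (2) fails. For every regular
\(\lambda\geq\mu\) we have \(\Refl(\lambda)\), so Proposition~\ref{prp:cover}
gives the \(\lambda\)-cover property. For singular \(\lambda>\mu\), the
\(\lambda\)-cover property follows from the cover properties at the successor
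cardinals between \(\mu\) and \(\lambda\).

Conversely, suppose (1) holds and let \(\lambda>\mu\) be singular. The
\(\lambda\)-cover property implies \(\cf(\lambda^*)\geq\lambda\), and so
\(\lambda^*=\lambda^+\). Thus \(\lambda^+\) is not measurable in \(N\). As
\(\lambda\) can be arbitrarily large, (2) fails.

This proves Theorem~\ref{thm:refl}. A strongly compact cardinal \(\kappa\)
satisfies \(\Refl(\kappa)\) by Lemma~\ref{lma:reflection}, so
Theorem~\ref{thm:main} follows.
\end{proof}

The bound in Proposition~\ref{prp:cover} also shows that if \(\kappa\) is
strongly compact and the \(\HOD\) hypothesis holds, then \(\HOD\) satisfies
\(\delta^{<\kappa}=\delta\) for all of its regular cardinals
\(\delta\geq\kappa\). So the conclusion of Solovay's theorem holds in \(\HOD\),
although \(\kappa\) need not be weakly compact there.

We turn to strong covering. Given \(F:[\theta]^{<\omega}\to P_\lambda(\theta)\),
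call \(X\subseteq\theta\) \emph{\(F\)-closed} if \(F(s)\subseteq X\) for all
\(s\in[X]^{<\omega}\). It will be enough to lower the cardinality of an
\(F\)-closed set by any amount.

\begin{prp}\label{prp:step}
Assume the \(\HOD\) hypothesis, and let \(\kappa\) be \(\omega_1\)-strongly
compact. Suppose \(\lambda\geq\kappa\) is regular, \(\theta\geq\lambda\) is an
\(N\)-cardinal, and \(F:[\theta]^{<\omega}\to P_\lambda(\theta)\). Then there is
an \(F\)-closed set \(X\in N\) with \(|X|<|\theta|\).
\end{prp}
\begin{proof}
Let \(\rho=|\theta|\). By Lemma~\ref{lma:reflection}, the results above apply to
every regular \(\mu\geq\kappa\).

\medskip\noindent\emph{Case 1: \(\rho\) is singular.}
By Proposition~\ref{prp:countable} with \(\mu=\lambda\), no \(N\)-regular
ordinal has cardinality \(\rho\). So \(\nu=\cf^N(\rho)\) is less than \(\rho\)
and \(\rho^*=\rho^+\), whence \(\theta=\rho\). Let
\(\tau=\max(\lambda,|\nu|^+)\). As the class of cardinals is definable, there is
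a nondecreasing sequence \(\langle\gamma_i:i<\nu\rangle\in N\) of cardinals in
\([\tau,\rho)\) with supremum \(\rho\). Let
\[\Pi=\prod_{i<\nu}P_{\gamma_i^+}(\rho).\]

By Proposition~\ref{prp:cover}, there is a system
\(\langle p^i_\alpha:i<\nu,\ \alpha<\rho^+\rangle\in N\) such that
\(\{p^i_\alpha:\alpha<\rho^+\}\) is a cofinal subset of
\(P_{\gamma_i^+}(\rho)\) for each \(i\). There is also a cofinal subset
\(Q\in N\) of \(P_\tau(\rho^+)\) of \(N\)-cardinality at most \(\rho^+\). For
\(q\in Q\), the function \(i\mapsto\bigcup_{\alpha\in q}p^i_\alpha\) belongs to
\(\Pi\), and since \(\nu<\tau\), these functions are cofinal in \(\Pi\) under
pointwise inclusion. Moreover, any sequence
\(\langle Y_\beta:\beta<\rho\rangle\in N\) from \(\Pi\) has a
\(\subseteq^*\)-upper bound in \(\Pi\cap N\), namely
\(i\mapsto\bigcup_{\beta<\gamma_i}Y_\beta(i)\). So there is a sequence
\(\langle X_\xi:\xi<\rho^+\rangle\in N\) that is increasing and cofinal in
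\((\Pi,\subseteq^*)\).

We define a continuous increasing sequence \(\langle\xi_t:t<\tau\rangle\) in
\(\rho^+\) and functions \(Z_t\in\Pi\), starting with \(\xi_0=0\). Let
\(Z_t(i)\) be the least \(F\)-closed set containing
\(\bigcup_{s\leq t}X_{\xi_s}(i)\), and choose \(\xi_{t+1}>\xi_t\) with
\(Z_t\subseteq^*X_{\xi_{t+1}}\). Let \(\eta=\sup_{t<\tau}\xi_t\), and put
\[Z(i)=\bigcup_{t<\tau}Z_t(i),\qquad
W(i)=\bigcap_{C\text{ club in }\eta}\ \bigcup_{\xi\in C}X_\xi(i).\]
(The definition of \(W\) imitates Shelah's minimally obedient sequences; see
\cite{AM}.) Each \(Z(i)\) is \(F\)-closed and has size at most \(\gamma_i\).
Each \(W(i)\) is ordinal definable, and the club \(\{\xi_t:t<\tau\}\) shows that
\(W(i)\subseteq Z(i)\). It is therefore enough to find \(i\) with
\(Z(i)\subseteq W(i)\).

Suppose there is none. Since \(\nu<\tau=\cf(\eta)\), we can intersect the
witnessing clubs to get a single club \(C\subseteq\eta\) such that
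\(Z(i)\not\subseteq\bigcup_{\xi\in C}X_\xi(i)\) for all \(i<\nu\). For each
\(t<\tau\), we have \(Z_t\subseteq^*X_\xi\) for some \(\xi\in C\), so there is
\(i<\nu\) with \(Z_t(i)\subseteq\bigcup_{\xi\in C}X_\xi(i)\). The same \(i\)
works for cofinally many \(t\). As \(Z_t(i)\) increases with \(t\), this gives
\(Z(i)\subseteq\bigcup_{\xi\in C}X_\xi(i)\), a contradiction.

\medskip\noindent\emph{Case 2: \(\rho\) is regular.}
We apply the earlier results with \(\mu=\rho\). Let \(\Delta\) be the set of
\(N\)-regular \(\delta\leq\theta^*\) with \(|\delta|=\rho\). Each
\(\delta\in\Delta\) has cofinality \(\rho\). Fix in \(N\), for all
\(\delta\in\Delta\), the objects of Proposition~\ref{prp:countable} and an
enumeration \(\langle p^\delta_\alpha:\alpha<\delta\rangle\) of a covering
family for \(\delta\). For \(\eta<\delta\), let
\[K^\delta_\eta=\bigcup\{p^\delta_\alpha:\alpha\in R^\delta_\eta\}.\]
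The system of these sets belongs to \(N\). If \(\theta\) is singular in \(N\),
let \(\nu=\cf^N(\theta)\), fix a continuous increasing sequence
\(\vec\theta=\langle\theta_i:i<\nu\rangle\in N\) of \(N\)-cardinals above
\(\rho\) with supremum \(\theta\), and let \(\delta_i=\theta_i^*\).

Take a \(\rho\)-chain \(\langle M_l:l<\rho\rangle\) such that \(M_0\) contains
\(F\), \(\theta\) and the systems just fixed. Every \(M_k\cap\theta\) is
\(F\)-closed and has size less than \(\rho\). We will find \(k\) such that
\(M_k\cap\theta\in N\).

Write \(\eta_l(\delta)=\sup(M_l\cap\delta)\). If
\(\delta\in\Delta\cap M_{l+1}\), then \(\delta\subseteq\bigcup_{m<\rho}M_m\),
and \(\langle\eta_m(\delta):l<m<\rho\rangle\) is continuous, strictly increasing
and cofinal in \(\delta\). For such \(l\) and \(\delta\), take the least
\(\alpha\) with \(M_l\cap\delta\subseteq p^\delta_\alpha\), and let
\[T(l,\delta)=\{m\in S^\rho_\omega:m>l\text{ and }
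\eta_m(\delta)\in E^\delta_\alpha\}.\]
This set is stationary in \(\rho\), because \(E^\delta_\alpha\) is stationary in
\(\delta\).

Suppose that \(k<\rho\) has uncountable cofinality and
\(\delta\in\Delta\cap M_k\). Then \(\cf(\eta_k(\delta))=\cf(k)\), and we claim:
\begin{enumerate}[(i)]
\item \(K^\delta_{\eta_k(\delta)}\subseteq M_k\cap\delta\).
\item If \(l<k\), \(\delta\in M_{l+1}\) and \(T(l,\delta)\) reflects at \(k\),
then \(M_l\cap\delta\subseteq K^\delta_{\eta_k(\delta)}\).
\end{enumerate}
For (i), the ordinals \(\eta_m(\delta)\) with \(m<k\) and \(\delta\in M_m\) form
a club in \(\eta_k(\delta)\) that is contained in \(M_k\). For \(\xi\) of
countable cofinality in this club, \(\sigma^\delta_\xi\subseteq M_k\). So
\(R^\delta_{\eta_k(\delta)}\subseteq M_k\) by \eqref{eq:R}, and (i) follows
since \(p^\delta_\alpha\subseteq M_k\) for all \(\alpha\in M_k\cap\delta\). For
(ii), let \(\alpha\) be the ordinal used to define \(T(l,\delta)\). Then
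\(E^\delta_\alpha\) reflects at \(\eta_k(\delta)\), so
\(M_l\cap\delta\subseteq p^\delta_\alpha\subseteq K^\delta_{\eta_k(\delta)}\).

Suppose first that \(\theta\) or \(\theta^*\) belongs to \(\Delta\), and call
this ordinal \(\delta\). Apply Lemma~\ref{lma:reflection} to the families
\(\mathcal T_l=\{T(l,\delta)\}\). For the resulting \(k\), (i) and (ii) give
\(M_k\cap\delta=K^\delta_{\eta_k(\delta)}\), and so \(M_k\cap\theta\in N\).

Otherwise, \(\theta\) is singular in \(N\) and \(\theta^*=\rho^+\). We show that
\(\nu\geq\rho\). By Proposition~\ref{prp:cover}, some covering family for
\(\theta\) has an enumeration of length \(\rho^+\) in \(N\). Since
\(|\theta|=\rho\) is regular, \(P_\rho(\theta)\) has a cofinal subset of size
\(\rho\), so a proper initial segment of the enumeration already lists a
covering family. Re-enumerate this family in \(N\) as
\(\langle q_\alpha:\alpha<\theta\rangle\). For \(i<\nu\), the set
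\(\bigcup_{\alpha<\theta_i}q_\alpha\) has \(N\)-cardinality at most
\(\theta_i\), so it omits some \(\beta_i<\theta\). No \(q_\alpha\) contains
\(\{\beta_i:i<\nu\}\), and hence \(\nu\geq\rho\).

Thus \(\nu\in\Delta\) and \(\cf(\theta)=\rho\). For \(l<\rho\), let \(i_l\) be
the least \(i<\nu\) with \(M_l\cap\theta\subseteq\theta_i\). Then
\(i_l\in M_{l+1}\), and \(i_l\) is greater than every element of
\(M_l\cap\nu\). Apply Lemma~\ref{lma:reflection} to the families
\[\mathcal T_l=\{T(l,\nu),\ T(l,\delta_{i_l})\}\]
to obtain \(k\). By (i) and (ii), the set \(D=M_k\cap\nu\) equals
\(K^\nu_{\eta_k(\nu)}\), and so belongs to \(N\). By Lemma~\ref{lma:chain}, the
germ of the function \(g(i)=\eta_k(\delta_i)\) on \(D\) is ordinal definable.
The set
\[X=\bigcap_{m\in D}\ \bigcup_{i\in D\setminus m}K^{\delta_i}_{g(i)}\]
depends on \(g\) only through its germ, so \(X\in N\). By (i),
\(X\subseteq M_k\cap\theta\). Conversely, let \(\beta\in M_k\cap\theta\) and
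\(m\in D\). Choose \(l<k\) such that \(\beta,m\in M_l\) and
\(T(l,\delta_{i_l})\) reflects at \(k\). Then \(i=i_l\) belongs to
\(D\setminus m\), and \(\beta\in K^{\delta_i}_{g(i)}\) by (ii). Hence
\(X=M_k\cap\theta\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Suppose (2) fails, and fix a regular \(\lambda\geq\kappa\) and an ordinal
\(\theta\geq\lambda\). For every club in \(P_\lambda(\theta)\), there is a
function \(F:[\theta]^{<\omega}\to P_\lambda(\theta)\) such that the club
contains all \(F\)-closed elements of \(P_\lambda(\theta)\)
\cite[Lemma 8.26]{Jech}. Given such an \(F\), let \(Y\in N\) be an \(F\)-closed
set of least cardinality. This makes sense because \(\theta\) itself is
\(F\)-closed. If \(|Y|\geq\lambda\), we can transfer \(F\res[Y]^{<\omega}\) to
\(|Y|^N\) by a bijection in \(N\) and apply Proposition~\ref{prp:step}. This
yields an \(F\)-closed subset of \(Y\) in \(N\) of smaller cardinality, which is
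impossible. So \(|Y|<\lambda\), and (1) holds.

Conversely, (1) implies the \(\lambda\)-cover property for all cardinals
\(\lambda\geq\kappa^+\). Since \(\Refl(\kappa^+)\) holds by
Lemma~\ref{lma:reflection}, Theorem~\ref{thm:refl} shows that (2) fails.
\end{proof}

\end{document}
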